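\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\RG}{R\Gamma}
\newcommand{\muhom}{\mu\mathit{hom}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Topological constraints on clean Lagrangian intersections\\ from the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $K$ be a knot in $\R^3$ with non-trivial Alexander polynomial. We prove that no compactly supported Hamiltonian diffeomorphism of $T^*\R^3$ moves the conormal bundle of $K$ to a Lagrangian meeting the zero section cleanly along the unknot. This contains Okamoto's theorem on knots with a $(2,q)$-torus knot or figure-eight summand. The proof needs no knot contact homology, no braid computation and no arithmetic. We build a closed Legendrian submanifold from the clean intersection, associate a sheaf to it by Guillermou's theorem, and compute the cohomology of one slice of this sheaf in two ways.
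\end{abstract}

\section{Introduction}

\noindent
\textbf{Background.}
The conormal bundle $L_K\subset T^*\R^3$ of a knot $K$ meets the zero section $\R^3$ along $K$. The intersection is \emph{clean}: it is a submanifold whose tangent spaces are the intersections of those of $L_K$ and $\R^3$. Let $\Ham_c(T^*\R^3)$ be the group generated by the flows of compactly supported Hamiltonians. Okamoto \cite{O1} asked whether the knot type of the clean intersection can change when $L_K$ is moved by this group. Related problems for Lagrangian spheres are studied in \cite{GP,AL}. We consider the following case.

\begin{question}[\cite{O2}]\label{q}
Can an element of $\Ham_c(T^*\R^3)$ move the conormal bundle of a non-trivial knot so that it meets $\R^3$ cleanly along the unknot?
\end{question}

Okamoto \cite[Theorem 1.1]{O2} proved that it cannot when the knot has a non-trivial torus knot $T_{(2,2m+1)}$ or the figure-eight knot $4_1$ as a summand. The proof constructs a cobordism map between Chekanov--Eliashberg DGAs with second relative homology coefficients, and passes to the combinatorial knot DGA by \cite{EENS,EENS2}. It then extracts a polynomial from a braid presentation of each summand, and shows that some specialization has no rational root.

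Later, Asano and Okamoto \cite{AO} used microlocal sheaf theory to obtain a surjection from the group of the original knot onto the group of the intersection. Every knot group surjects onto $\Z$, so this does not exclude the unknot. For that case they rely on \cite{O2}, and they note that they have no proof by sheaves \cite[Section 1.2]{AO}.

\medskip
\noindent
\textbf{Main results.}
We give a short proof of Okamoto's theorem which applies to a larger class of knots. Let $\Delta_K\in\Z[s^{\pm1}]$ be the Alexander polynomial, normalized by $\Delta_K(s^{-1})=\Delta_K(s)$ and $\Delta_K(1)=1$.

\begin{thm}\label{thm-main}
Let $K$ be a knot with $\Delta_K\neq1$. Then for no $\varphi\in\Ham_c(T^*\R^3)$ does $\varphi(L_K)$ meet $\R^3$ cleanly along the unknot. In particular, this holds for $K=K'\#T_{(2,2m+1)}$ with $m\in\Z\setminus\{0,-1\}$ and for $K=K'\#4_1$, whatever the knot $K'$.
\end{thm}

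We deduce it from a comparison of twisted cohomology groups. Put $S^3=\R^3\cup\{\infty\}$. For an oriented knot $K$ and $w\in\C^*$, let $\C_w$ be the rank one local system on $S^3\setminus K$ with monodromy $w$ along the meridian.

\begin{thm}\label{thm-compare}
Let $K_0,K_1$ be oriented knots and $\varphi\in\Ham_c(T^*\R^3)$. If $\varphi(L_{K_0})$ meets $\R^3$ cleanly along $K_1$, then there are $a\in\Z\setminus\{0\}$ and $c\in\C^*$ such that
\[
H^*(S^3\setminus K_1;\C_w)\cong H^*_c(S^3\setminus K_0;\C_{cw^a})
\]
for every $w\in\C^*$ with $cw^a\neq1$.
\end{thm}

If $K_1$ is the unknot, the left side is non-zero for only one value of $w$. The right side is non-zero whenever $cw^a$ is a root of $\Delta_{K_0}$, and a non-trivial Alexander polynomial has at least two distinct roots. This gives Theorem \ref{thm-main}. The method leaves Question \ref{q} open for knots with $\Delta_K=1$.

The idea behind Theorem \ref{thm-compare} is as follows. Lagrangian surgery along $K_1$ joins the zero section to $\varphi(L_{K_0})$. A local system on the surgered Lagrangian gives a sheaf on $S^3\times\R$, which we view as a family of sheaves on $S^3$ indexed by $t\in\R$. The family starts from zero. Its cohomology changes only where the Lagrangian touches the zero section, which happens once, along the exterior of $K_1$. At a later time the sheaf is singular only along a torus around $K_0$, and a count of ranks shows that it is a rank one local system outside this torus, extended by zero.

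\begin{rem}
The one substantial tool is Guillermou's existence theorem for sheaves (Theorem \ref{thm-G}). It is a general result on closed Legendrian submanifolds, and it replaces the holomorphic curve theory of \cite{O2}. No counterpart of the computations in \cite{EENS,EENS2} is needed, since the knot enters only through the homology of its complement.

Several ingredients come from earlier work. For $\varphi=\mathrm{id}$, the surgered Lagrangian is the knot complement filling of \cite{AENV}. For general $\varphi$ it appears in \cite{AO}, where only its underlying $3$-manifold is used. Sheaves were associated to fillings and cobordisms in \cite{JT,Li}, and our way of closing up a Legendrian with boundary resembles the doubling in \cite{NS}. The relation between sheaves on knot conormals and local systems on knot complements is due to Shende \cite{Sh}, and Lemma \ref{lem-top} is a variant of an easy case of Gao's classification \cite{Gao}. The Alexander polynomial is also known to be visible in knot contact homology \cite{Ng,DE}. What we add is the comparison of the global cohomology of these sheaves as the meridian monodromy varies.
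\end{rem}

\noindent
\textbf{Organization of paper.}
Section \ref{sec-sheaf} recalls the sheaf theory that we use and constructs a closed Legendrian submanifold from a clean intersection. Theorem \ref{thm-compare} is proved in Section \ref{subsec-general} and Theorem \ref{thm-main} in Section \ref{subsec-main}. Appendix \ref{app} shows by Morse theory that $K_1$ is not null-homologous in $\varphi(L_{K_0})$.

\medskip
\noindent
\textbf{Convention.}
A \emph{sheaf} on a manifold $X$ is an object of the bounded derived category $D^b(X)$ of sheaves of $\C$-vector spaces. It is \emph{locally constant} if its cohomology sheaves are, and its \emph{rank} is then the sum of their ranks. Thus a locally constant sheaf of rank one on a connected manifold is a shift of a rank one local system.

\section{Sheaf theory for closed Legendrian submanifolds}\label{sec-sheaf}

\subsection{Preliminaries}

Let $\MS(F)\subset T^*X$ be the microsupport of a sheaf $F$. We use four basic facts from \cite{KS}.
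\begin{itemize}
\item[(S1)] If $\phi$ is a smooth function with $\phi(x)=0$ and $d\phi_x\notin\MS(F)$, then $(\RG_{\{\phi\geq0\}}F)_x=0$ (Section 5.1).
\item[(S2)] $F$ is locally constant on any open set over which $\MS(F)$ lies in the zero section (Proposition 5.4.5).
\item[(S3)] If $\pi\colon X\to Y$ is proper and $(y;\eta)\in\MS(R\pi_*F)$, then $\eta\circ d\pi_x\in\MS(F)$ for some $x\in\pi^{-1}(y)$ (Proposition 5.4.4).
\item[(S4)] Let $\xi$ be a covector conormal to a submanifold $\Sigma$, and let $D^b(X;\xi)$ be the quotient of $D^b(X)$ by the sheaves whose microsupport misses $\xi$. If $\MS(F)$ lies in the conormal bundle of $\Sigma$ near $\xi$, then $F$ is isomorphic in $D^b(X;\xi)$ to a constant complex supported on $\Sigma$ (Proposition 6.6.1).
\end{itemize}

Let $0$ be a regular value of $\phi$ and put $\Sigma=\{\phi=0\}$. We define the \emph{jump} of $F$ across $\Sigma$ and the two \emph{one-sided limits} of $F$ by
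\[
W_\phi(F)=(\RG_{\{\phi\geq0\}}F)|_\Sigma,\qquad F_\pm=(\RG_{\{\pm\phi>0\}}F)|_\Sigma .
\]
If $F$ is locally constant off $\Sigma$, a collar identifies $F_\pm$ with the restriction of $F$ to a parallel copy of $\Sigma$ in $\{\pm\phi>0\}$.

\begin{lem}\label{lem-wall}
Suppose that every non-zero covector in $\MS(F)$ is a positive multiple of $d\phi_x$ for some $x\in\Sigma$. Then $F$ is locally constant off $\Sigma$, we have $F|_\Sigma\cong F_+$, and there is a distinguished triangle
\[
W_\phi(F)\longrightarrow F_+\longrightarrow F_-\overset{+1}{\longrightarrow}.
\]
\end{lem}
\begin{proof}
The first claim is (S2). Local cohomology gives distinguished triangles
\[
W_{-\phi}(F)\to F|_\Sigma\to F_+\overset{+1}{\to},\qquad W_\phi(F)\to F|_\Sigma\to F_-\overset{+1}{\to},
\]
and $W_{-\phi}(F)=0$ by (S1).
\end{proof}

\subsection{Sheaves associated to a Legendrian with a local system}

Let $M$ be a closed manifold and $\lambda=p\,dq$ the Liouville form of $T^*M$. We give $J^1M=T^*M\times\R$ the contact form $dt-\lambda$, and write $T_u$ for the translation by $u$ in $t$. A \emph{Reeb chord} of length $u>0$ of a Legendrian submanifold $\Lambda$ is a point of $\Lambda\cap T_u\Lambda$. Put
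\[
\widehat\Lambda=\{(q,t;-\tau p,\tau)\mid (q,p,t)\in\Lambda,\ \tau>0\}\subset T^*(M\times\R).
\]
For the $1$-jet graph $j^1h=\{(q,dh_q,h(q))\}$ of a function $h$, this cone consists of the positive multiples of $d(t-h)$ along $\{t=h\}$.

The next theorem involves simple sheaves and the functor $\muhom$ \cite[Sections 7.5 and 4.4]{KS}. Neither notion is needed after Corollary \ref{cor-jump}.

\begin{thm}[Guillermou]\label{thm-G}
Let $\Lambda\subset J^1M$ be a closed connected Legendrian submanifold with vanishing Maslov class, and assume that $M$ and $\Lambda$ are parallelizable. Let $u>0$ be smaller than the length of every Reeb chord of $\Lambda$. Then one can choose, for each rank one local system $V$ on $\Lambda$, a compactly supported sheaf $F_V$ on $M\times\R$ such that:
\begin{itemize}
\item[(i)] Outside the zero section, $\MS(F_V)=\widehat\Lambda\sqcup\widehat{T_u\Lambda}$.
\item[(ii)] $F_V$ is simple along $\widehat\Lambda$, and $\muhom(F_\C,F_V)|_{\widehat\Lambda}$ is the pullback of $V$. Here $\C$ denotes the trivial local system.
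\end{itemize}
\end{thm}

We indicate where this is found. The topological hypotheses ensure that the Kashiwara--Schapira stack of $\widehat\Lambda$ has a global simple object, which can be twisted by any $V$; see \cite{Gui12} and \cite[Part 10]{Gui}. By \cite[Part 12]{Gui}, every global object is represented by a sheaf supported near the front of $\Lambda$ and satisfying (i) with some small $\epsilon$ in place of $u$. One then moves $T_\epsilon\Lambda$ up to $T_u\Lambda$ by a compactly supported contact isotopy which is the identity near $\Lambda$, and transports the sheaf by \cite{GKS}. For this last step in the presence of Reeb chords, see also \cite[Section 4]{KL}.

\begin{cor}\label{cor-jump}
Suppose that $\Lambda$ contains $j^1h$ for a function $h$ on a connected open set $U\subset M$. Identify both $j^1h$ and $\{t=h\}$ with $U$. Then $W_{t-h}(F_\C)$ is locally constant of rank one, and
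\[
W_{t-h}(F_V)\cong W_{t-h}(F_\C)\otimes V|_U .
\]
\end{cor}
\begin{proof}
Put $\Sigma=\{t=h\}$ and work on the open subset $\widehat{j^1h}$ of $\widehat\Lambda$. There the sheaves $\C_\Sigma$, $F_\C$ and $F_V$ are simple, so by (S4) they are microlocally isomorphic up to shift near each point. Hence $\muhom$ of any two of them is locally constant of rank one, and the composition
\[
\muhom(\C_\Sigma,F_\C)\otimes\muhom(F_\C,F_V)\longrightarrow\muhom(\C_\Sigma,F_V)
\]
is an isomorphism. Since $\Sigma$ is a hypersurface, the restriction of $\muhom(\C_\Sigma,F)$ to the section $d(t-h)$ is $W_{t-h}(F)$ for any $F$ \cite[Theorem 4.3.2 and Proposition 4.4.3]{KS}.
\end{proof}

\subsection{Application to clean Lagrangian intersections}\label{subsec-clean}

From now on, $K_0$, $K_1$ and $\varphi$ are as in Theorem \ref{thm-compare}. We regard $T^*\R^3$ as an open subset of $T^*S^3$. Norms and distances are Euclidean, and $\rho_i$ is the distance from $K_i$, with $\rho_i(\infty)=\infty$.

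\subsubsection{The intersection circle}

\begin{prop}\label{prop-winding}
The class of $K_1$ in $H_1(\varphi(L_{K_0});\Z)\cong\Z$ is non-zero.
\end{prop}

This is proved in Appendix \ref{app}. We also need a standard normal form; compare \cite[Lemma 2.3]{O1}.

\begin{lem}\label{lem-normal}
By an isotopy through embedded exact Lagrangians, supported near $K_1$ and fixing $K_1$, we can deform $\varphi(L_{K_0})$ to a Lagrangian $L$ which coincides with $L_{K_1}$ near the zero section.
\end{lem}
\begin{proof}
Take tubular coordinates $(\theta,v)\in S^1\times\R^2$ around $K_1$, with dual coordinates $(p_\theta,p_v)$. Along $K_1$, the tangent space of $\varphi(L_{K_0})$ is Lagrangian and contains $\partial_\theta$, so $dp_\theta$ vanishes on it. By cleanness, $(\theta,p_v)$ are therefore coordinates on $\varphi(L_{K_0})$ near $K_1$. The form $p_\theta\,d\theta-v\,dp_v$ is closed on this Lagrangian and zero at the points of $K_1$. So near $K_1$ the Lagrangian is
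\[
\{p_\theta=\partial_\theta G,\ v=-\partial_{p_v}G\}\qquad\text{with } G(\theta,p_v)=O(|p_v|^2).
\]
Deform $G$ linearly to $\chi(|p_v|/r)G$, where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. The deformation takes place within distance $O(r)$ of $K_1$, so the Lagrangians stay embedded for small $r$. It does not change $p_v$, so it creates no intersection with the zero section.
\end{proof}

The Maslov class of a conormal bundle vanishes, and hence so does that of $L$.

\subsubsection{A closed Legendrian arising from the clean intersection}

\begin{prop}\label{prop-Leg}
There are a closed connected Legendrian submanifold $\Lambda\subset J^1S^3$ and an integer $a\neq0$ with the following properties.
\begin{itemize}
\item[(L1)] $\Lambda$ lies in $\{t>-1\}$, and its Reeb chords are longer than $4$.
\item[(L2)] $\Lambda$ contains $j^1h_1$ for a function $h_1\geq0$ on $S^3\setminus K_1$ whose zero set $X_1$ is the complement of an open tubular neighborhood of $K_1$. The points of $\Lambda\cap\{t<3\}$ with $p=0$ are exactly the points $(q,0,0)$ with $q\in X_1$. Over a neighborhood of $\infty$ in $X_1$, the set $\Lambda\cap\{t<3\}$ has no other points.
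\item[(L3)] $\Lambda\cap\{1<t<3\}=j^1h_0$. Here $h_0$ is defined on a shell $\{r<\rho_0<r'\}$ in a tubular neighborhood of $K_0$, and it is a function of $\rho_0$ which increases from $1$ to $3$ with positive derivative.
\item[(L4)] $\Lambda$ is parallelizable and its Maslov class vanishes.
\item[(L5)] Let $m_i$ be the meridian of $K_i$, lifted to $j^1h_i$. For every $z\in\C^*$, some rank one local system on $\Lambda$ has monodromy $z$ along $m_1$ and $z^a$ along $m_0$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\delta>0$ such that $\{\rho_i<2\delta\}$ is a tubular neighborhood of $K_i$ for $i=0,1$. Let $\Lambda_{K_i}$ be the torus of unit covectors in $L_{K_i}$. The map
\[
\Lambda_{K_i}\times\R^2\to T^*\R^3,\qquad ((q,\nu),(x,y))\mapsto(q+x\nu,\ y\nu),
\]
pulls $\lambda$ back to $y\,dx$, and it is an immersion where $|x|<2\delta$ and $(x,y)\neq(0,0)$. So a smooth curve in this region of the plane \emph{sweeps out} an immersed Lagrangian around $K_i$. A segment of the $y$-axis sweeps out a part of $L_{K_i}$. A graph $y=\eta(x)$ with $x>0$ sweeps out the graph of the $1$-form $\eta(\rho_i)\,d\rho_i$.

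\smallskip
\emph{Step 1: surgery along $K_1$.}
Choose $\epsilon>0$ so small that $L=L_{K_1}$ in $\{|p|\leq2\epsilon\}$. Choose $R>\epsilon$ so large that the isotopy from $L_{K_0}$ to $L$ is supported in $\{|p|<R/2\}$. Then $L\cap\{|p|\leq R\}$ is a solid torus, and
\[
C=L\cap\{\epsilon\leq|p|\leq R\}
\]
is the exterior of $K_1$ in it.

Take a continuous function $\eta_1$ on $[0,\infty)$, smooth on $(0,\infty)$, such that:
\begin{itemize}
\item $\eta_1(0)=\epsilon$, $\ 0<\eta_1<\epsilon$ on $(0,\delta)$, and $\eta_1=0$ on $[\delta,\infty)$;
\item its graph and the ray $\{0\}\times[\epsilon,\infty)$ form a smooth curve.
\end{itemize}
Put $h_1=\int_{\rho_1}^\infty\eta_1(x)\,dx$ on $S^3\setminus K_1$. Both $h_1$ and $dh_1$ vanish exactly on $X_1=\{\rho_1\geq\delta\}$. The graph $\Gamma$ of $dh_1$ lies in $\{|p|<\epsilon\}$. Near $K_1$ it is swept out by $y=-\eta_1(x)$, so it joins $C$ smoothly along the inner boundary torus of $C$. Thus
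\[
N=\Gamma\cup C
\]
is a compact embedded Lagrangian in $\{|p|\leq R\}$, with boundary $L_{K_0}\cap\{|p|=R\}$. Since $C$ is exact and the inner torus is connected, $h_1$ extends to a primitive $f$ of $\lambda|_N$. It has a constant value $t_0$ on $\partial N$. We multiply all covectors, and with them $\epsilon,R,\eta_1,h_1,f$ and $t_0$, by a small positive constant so that $|f|<1$.

\smallskip
\emph{Step 2: closing up.}
Take a continuous function $\eta_0$ on $[0,\delta]$, smooth and positive on $(0,\delta)$, such that:
\begin{itemize}
\item $\eta_0(0)=R$, $\ \eta_0(\delta)=0$, $\ \eta_0>R$ on $(0,\delta/2]$, and $\int_0^{\delta/2}\eta_0\,dx\geq6$;
\item the graphs of $\pm\eta_0$ and the segment $\{0\}\times[-R,R]$ form a smooth closed curve.
\end{itemize}
Attach to $\partial N$ the collar swept out around $K_0$ by the graph of $\eta_0$. The primitive $f$ extends over the collar as $t_0+\int_0^x\eta_0$, and it reaches a value $A>5$ at $x=\delta$. Lift $N$ and the collar to $J^1S^3$ by $t=f$, and call the result $\Lambda'$. We define
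\[
\Lambda=\Lambda'\cup\iota(\Lambda'),\qquad\text{where }\ \iota(q,p,t)=(q,-p,2A-t).
\]
The involution $\iota$ preserves the contact structure and fixes $\partial\Lambda'$ pointwise. The collar and its mirror image form the lift of the tube swept out by the graphs of $\pm\eta_0$. So $\Lambda$ is a smooth immersed closed Legendrian, and as a manifold it is the double of $N$.

We divide $\Lambda$ into the lift of $N$, its mirror image, and the open tube between them. Each piece projects injectively to $T^*S^3$. The first two lie in $\{|p|\leq R\}$, with $|t|<1$ and $|t-2A|<1$ respectively. A point of the open tube with $|p|\leq R$ has $x>\delta/2$, and hence $5<t<2A-5$. So two distinct points with the same projection differ in $t$ by more than $4$. Therefore $\Lambda$ is embedded and satisfies (L1).

The set $\Lambda\cap\{t<3\}$ consists of the lift of $N$ and a part of the collar on which $|p|>R$. Both $C$ and this part miss the zero section and lie over a compact subset of $\R^3$. This gives (L2). Property (L3) holds with $h_0=t_0+\int_0^{\rho_0}\eta_0$, restricted to the shell where its values lie in $(1,3)$.

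\smallskip
\emph{Step 3: homology.}
The manifold $\Lambda$ is glued from orientable pieces along separating tori. So it is an orientable $3$-manifold, and hence parallelizable. The group $H_1(\Gamma)$ is generated by $m_1$, which can be pushed into $C$. By the Mayer--Vietoris sequence, $H_1(\Lambda)$ is therefore generated by loops in $C$ and their mirror images. The Maslov class vanishes on them because $C\subset L$. This proves (L4).

The loops $m_1$ and $m_0$ are homotopic to the fiber circles of the inner and outer boundary tori of $C$. The first circle is a meridian of $K_1$ in the solid torus $L\cap\{|p|\leq R\}$, and the second bounds a meridian disk of that solid torus. Hence $m_0=a\,m_1$ in $H_1(C)$, where $a$ is, up to sign, the intersection number of the disk with $K_1$. Proposition \ref{prop-winding} says that $a\neq0$.

In particular, the inclusion of $K_1$ in the solid torus is an isomorphism on rational homology. By excision $H_*(N,\overline\Gamma;\Q)=0$, so some $\alpha\in H^1(N;\Q)$ has $\alpha(m_1)=1$. It extends to $\Lambda$, because the double of $N$ retracts onto $N$. For $z=e^\zeta$, the local system with monodromy $e^{\zeta\alpha}$ proves (L5).
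\end{proof}

\section{Proof of main results}

\subsection{General case}\label{subsec-general}

By (L1) and (L4), Theorem \ref{thm-G} applies to $\Lambda$ with $u=4$. For $i=0,1$, let $c_i\in\C^*$ be the monodromy of $W_{t-h_i}(F_\C)$ along $m_i$, and put $c=c_0c_1^{-a}$.

Fix $w\in\C^*$ such that $s=cw^a$ is not $1$. Let $V$ be given by (L5) with $z=w/c_1$, and let $F$ be the restriction of $F_V$ to $S^3\times(-\infty,3)$. Then $F$ vanishes for $t\ll0$. Since $T_4\Lambda\subset\{t>3\}$, every non-zero covector in $\MS(F)$ belongs to $\widehat\Lambda$. By Corollary \ref{cor-jump}:
\begin{itemize}
\item $W_1=W_{t-h_1}(F)$ is isomorphic to $\C_w[d]$ on $S^3\setminus K_1$ for some $d\in\Z$;
\item $W_0=W_{t-h_0}(F)$ is locally constant of rank one, with monodromy $c_0z^a=s$ along $m_0$.
\end{itemize}
We compute the cohomology of $F$ on the slice $S^3\times\{2\}$ in two ways.

\begin{lem}\label{lem-bottom}
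$\RG(S^3\times\{2\};F)\cong\RG(S^3\setminus K_1;\C_w)[d]$.
\end{lem}
\begin{proof}
Let $\pi$ be the projection to $(-\infty,3)$. By (S3) and (L2), the non-zero covectors in $\MS(R\pi_*F)$ are positive multiples of $dt$ at $t=0$. So Lemma \ref{lem-wall} applies to $R\pi_*F$ with $\phi=t$. This sheaf vanishes for $t\ll0$, hence for all $t<0$. Its stalk at $2$ is therefore its jump at $0$. By proper base change, this means that
\begin{equation}\label{eq-jump}
\RG(S^3\times\{2\};F)\cong\RG(S^3;W_t(F)).
\end{equation}

By (S1) and (L2), the sheaf $W_t(F)$ is supported on $X_1$. Since $h_1\geq0$, there is a natural morphism
\[
\RG_{\{t\geq h_1\}}F\longrightarrow\RG_{\{t\geq0\}}F
\]
over $S^3\setminus K_1$. We claim that it is an isomorphism at $(q,0)$ for every $q\in X_1$. At this point, $t-h_1$ and $t$ both vanish and have the same differential $\xi=dt$. By (S1), the two stalks and the morphism between them depend only on the image of $F$ in the quotient category at $\xi$. By (S4), we may then replace $F$ by a sheaf supported on $\{t=h_1\}$. For such a sheaf both sides equal the sheaf itself, which proves the claim.

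Thus $W_t(F)|_{X_1}\cong W_1|_{X_1}$, and (\ref{eq-jump}) is isomorphic to $\RG(X_1;\C_w)[d]$. Finally, $X_1$ is a deformation retract of $S^3\setminus K_1$.
\end{proof}

\begin{lem}\label{lem-top}
$\RG(S^3\times\{2\};F)\cong\RG_c(S^3\setminus K_0;\C_s)[d]$.
\end{lem}
\begin{proof}
First let $D\subset S^3$ be a small ball around $\infty$. By (L2), Lemma \ref{lem-wall} applies on $D\times(-\infty,3)$ with $\phi=t=t-h_1$. There $F$ vanishes for $t<0$, so its stalk at $(\infty,2)$ is the stalk $\C[d]$ of $W_1$.

Next we work on $S^3\times(1,3)$. By (L3), the hypersurface $\Sigma=\{t=h_0\}$ divides it into two connected open sets, and $F$ is locally constant on each. The slices of the inner one, on the side $t>h_0$, are open solid tori around $K_0$. The slices of the outer one are copies of $S^3\setminus K_0$ containing $\infty$. Lemma \ref{lem-wall} gives a distinguished triangle
\[
W_0\longrightarrow F_+\longrightarrow F_-\overset{+1}{\longrightarrow}
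\]
of locally constant sheaves on $\Sigma$, where $F_+$ is the limit from inside and $F_-$ the limit from outside. By the first paragraph, $F_-$ has stalk $\C[d]$.

The meridian $m_0$ is contractible in the inner region, so it acts trivially on the cohomology sheaves $\mathcal H^i(F_+)$. It acts on $\mathcal H^i(W_0)$ by $s\neq1$. Hence the maps $\mathcal H^i(W_0)\to\mathcal H^i(F_+)$ vanish, and we obtain exact sequences
\[
0\longrightarrow\mathcal H^i(F_+)\longrightarrow\mathcal H^i(F_-)\longrightarrow\mathcal H^{i+1}(W_0)\longrightarrow0\qquad(i\in\Z).
\]
Both $F_-$ and $W_0$ have rank one. It follows that $F_+=0$ and that $F_-$ has monodromy $s$ along $m_0$. Since $F|_\Sigma\cong F_+$, the sheaf $F$ vanishes on $\Sigma$ as well as on the inner region. So $F|_{S^3\times\{2\}}$ is the extension by zero of $\C_s[d]$ from the complement of a closed tubular neighborhood of $K_0$, and the lemma follows.
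\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-compare}]
The constants $a$ and $c$ were chosen independently of $w$, and Lemmas \ref{lem-bottom} and \ref{lem-top} give the isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{subsec-main}

We use only classical properties of the Alexander polynomial; see \cite{Rol}.

\begin{lem}\label{lem-Alex}
If $\Delta_K\neq1$, then $H^2_c(S^3\setminus K;\C_s)\neq0$ for at least two values $s\in\C^*\setminus\{1\}$.
\end{lem}
\begin{proof}
By the normalization, $\Delta_K$ is not a monomial, so it has a root $s\in\C^*$. Since $\Delta_K(-1)\equiv\Delta_K(1)=1 \pmod 2$, we have $s\neq\pm1$. Thus $s$ and $s^{-1}$ are distinct roots, and it suffices to prove the non-vanishing for an arbitrary root $s$.

Let $\widetilde X$ be the infinite cyclic cover of $X=S^3\setminus K$, with deck generator $\sigma$. The roots of $\Delta_K$ are the eigenvalues of $\sigma$ on the finite-dimensional space $H_1(\widetilde X;\C)$. The exact sequence
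\[
0\longrightarrow C_*(\widetilde X;\C)\xrightarrow{\ \sigma-s\ }C_*(\widetilde X;\C)\longrightarrow C_*(X;\C_s)\longrightarrow0
\]
embeds the non-zero cokernel of $\sigma-s$ on this space into $H_1(X;\C_s)$. By Poincar\'e duality, $H_1(X;\C_s)\cong H^2_c(X;\C_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $\varphi(L_K)$ meets $\R^3$ cleanly along an unknot $K_1$, and take $a$ and $c$ from Theorem \ref{thm-compare} with $K_0=K$. Let $s\in\C^*\setminus\{1\}$ satisfy $H^2_c(S^3\setminus K;\C_s)\neq0$. Since $a\neq0$, we can write $s=cw^a$, and then $H^*(S^3\setminus K_1;\C_w)\neq0$. The complement of the unknot is homotopy equivalent to its meridian, so this forces $w=1$ and $s=c$. Hence there is at most one such $s$, and Lemma \ref{lem-Alex} gives $\Delta_K=1$.

For the last assertion, recall that $\Delta_{K'\#K''}=\Delta_{K'}\Delta_{K''}$ and that, up to units of $\Z[s^{\pm1}]$,
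\[
\Delta_{T_{(2,2m+1)}}=\frac{s^{|2m+1|}+1}{s+1},\qquad \Delta_{4_1}=s^2-3s+1 .
\]
For $m\neq0,-1$, neither polynomial is a unit. So $\Delta_K\neq1$ for $K=K'\#T_{(2,2m+1)}$ and for $K=K'\#4_1$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop-winding}}\label{app}

Okamoto \cite[Appendix A]{O2} shows by Floer cohomology with twisted coefficients that $K_1$ generates $H_1(\varphi(L_{K_0}))$. The following is a finite-dimensional version of that argument, reduced to what we need.

\begin{proof}[Proof of Proposition \ref{prop-winding}]
Extend $\varphi$ by the identity to $T^*S^3$, and let $Z$ be the image of the zero section under $\varphi^{-1}$. By Sikorav's theorem \cite{Sik}, $Z$ has a generating function $S\colon S^3\times\R^n\to\R$ which equals a non-degenerate quadratic form $Q(e)$, $e\in\R^n$, outside a compact set. This means that $\{\partial_eS=0\}$ is cut out transversely and that $(q,e)\mapsto(q,\partial_qS)$ maps it diffeomorphically onto $Z$.

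Let $S_0$ be the restriction of $S$ to $K_0\times\R^n$. The map above identifies the critical set of $S_0$ with $Z\cap L_{K_0}=\varphi^{-1}(K_1)$, and the kernel of the Hessian with $TZ\cap TL_{K_0}$. The intersection is clean, so $S_0$ is a Morse--Bott function whose critical set is a single circle $\gamma$. Since $L_{K_0}\to K_0$ is a homotopy equivalence, we must show that the projection $\gamma\to K_0$ has non-zero degree.

Let $E$ be a rank one local system on $K_0$, pulled back to $K_0\times\R^n$. For $b\gg0$ we have
\[
H_{*-\operatorname{ind}Q}(K_0;E)\cong H_*(\{S_0\leq b\},\{S_0\leq-b\};E)\cong H_{*-\operatorname{ind}\gamma}(\gamma;E\otimes o).
\]
The first isomorphism holds because these sublevel sets are those of $Q$. The second is Morse--Bott theory, with $o$ the orientation local system of the negative normal bundle of $\gamma$. If the degree were zero, $E|_\gamma$ would be trivial and the right side would not depend on $E$. But the left side is non-zero for trivial $E$ and zero for all other $E$.
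\end{proof}

\end{document}
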